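\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\real}{{\mathbb R}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Loop}{\mathsf{L}}
\newcommand{\Symn}{{\mathfrak{S}_n}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\PD}{\mathrm{PD}}

\begin{document}

\title[Loops in the symmetric product]{Loops in the symmetric product through cycle notation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Lupercio, Uribe and Xicot\'encatl for the Poincar\'e series of the free loop space of the Borel construction of the symmetric product. Two mutually inverse maps, read off from cycle notation, replace the computation with centralizers and Macdonald's formula. We also reprove their comparison of the loop product with the virtual intersection product, without appealing to the excess intersection formula or to an associativity criterion.
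\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The group $\Symn$ acts on the $n$-th power of a space $X$ by permuting coordinates. By the \emph{symmetric product} of $X$ we mean the resulting orbispace $[X^n/\Symn]$. Its loop orbifold $\Loop[X^n/\Symn]$ is a model for the free loop space
$$Z_n:=\LL(X^n\times_{\Symn}E\Symn).$$
Lupercio, Uribe and Xicot\'encatl \cite{LUX} proved two theorems about this object, one additive and one multiplicative. The purpose of this note is to derive both from basic algebraic topology. The statements are theirs, and our contribution is a shorter route to them.

Section 2 fixes notation. Section 3 contains the proof of the main theorem, in which $b^i$ is the $i$-th Betti number and $\phi(Z,y)=\sum_i b^i(Z)y^i$.

\begin{theorem}\label{main}
If $H^i(\LL X;\real)$ is finite dimensional for every $i$, then
$$\sum_{n=0}^\infty \phi(Z_n,y)q^n=\prod_{j>0}\frac{\prod_i(1+q^jy^{2i+1})^{b^{2i+1}(\LL X)}}{\prod_i(1-q^jy^{2i})^{b^{2i}(\LL X)}}.$$
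\end{theorem}

The proof in \cite{LUX} starts from the realization theorem for the loop orbifold \cite{LUX2} and splits it over conjugacy classes. It then identifies each centralizer as a product of wreath products, determines its action, compares the outcome with the inertia orbifold of $[(\LL X)^n/\Symn]$, and sums Macdonald's formula \cite{Macdonald} over partitions. Centralizers also drive Tamanoi's decomposition of orbifold mapping spaces \cite{Tamanoi} and Nordstr\"om's recent proof \cite{Nordstrom} of the analogue for Hochschild homology. (For that analogue see also \cite{ABL}. Both papers state the answer as a symmetric algebra, as we do.)

We keep two geometric observations of \cite{LUX}: the paths along a cycle join up into one long loop, an idea already present in \cite{DMVV}, and rotating a loop has no effect in homology. The other steps can be omitted if one works with \emph{cycle notations} instead of permutations, because any two notations with the same list of lengths differ by a unique relabelling. This lets us write down directly an isomorphism from $\bigoplus_nH_*(Z_n)$ to a free graded commutative algebra, together with its inverse, and the theorem is then a count of monomials. In spirit this is the principle that a permutation is a set of cycles, familiar from Joyal's theory of species \cite{Joyal}.

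In sections 4 and 5 the space is a closed oriented smooth manifold $M$ of even dimension. This is the setting of \cite{LUX}, where the group is required to preserve orientations. We recall the product $\bullet$ that the loop product induces on the homology of the inertia orbifold, and the virtual intersection product $\times$ on its cohomology, and we prove the following.

\begin{theorem}\label{second}
Poincar\'e duality is an isomorphism of associative rings
$$(H^*(I[M^n/\Symn]),\times)\cong(H_*(I[M^n/\Symn]),\bullet),$$
and the constant loops embed this ring in $H_*(\Loop[M^n/\Symn])$.
\end{theorem}

The treatments in \cite{LUX,RU} rest on Quillen's excess intersection formula \cite{Quillen} and on an associativity criterion of Fantechi and G\"ottsche \cite{FG}. For stacks, \cite{BGNX} develops a general excess formula. Here we impose the $n$ equations of the diagonal one at a time. Each of them either merges two factors $M$ or already holds, and in the second case it contributes the Euler class of $M$. Related bookkeeping for partial diagonals, in terms of graphs, appears in \cite{LS,Scala}.

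\section{The symmetric product}

\subsection{Conventions}
Coefficients are real, although any field of characteristic zero would do. We write $\otimes$ for cross products. For a finite group $G$ we identify invariants with coinvariants by the natural map. The action on $X^n$ is on the right, with $(x\tau)_k=x_{\tau(k)}$.

\subsection{Twisted paths}
For a right $G$-space $Y$ and $g\in G$, put
$$\PP_gY=\{\gamma\colon[0,1]\to Y\mid\gamma(1)=\gamma(0)g\}.$$
The constant paths in $\PP_gY$ form the fixed set $Y^g$. An element $h\in G$ maps $\PP_gY$ to $\PP_{h^{-1}gh}Y$ by $\gamma\mapsto\gamma h$. The loop orbifold and the inertia orbifold are
$$\Loop[Y/G]=\Big[\bigsqcup_g\PP_gY\Big/G\Big],\qquad I[Y/G]=\Big[\bigsqcup_gY^g\Big/G\Big].$$
Their homology and cohomology are the $G$-invariant parts of those of the two disjoint unions.

\subsection{Cycle notations}
A \emph{cycle notation} $w$ is an ordered list of nonempty ordered lists, in which each of $1,\dots,n$ occurs exactly once. It denotes a permutation in the usual way, with fixed points written out. For example, $(3\,1)(2)$ and $(2)(1\,3)$ are different notations for one permutation.

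Two notations for the same permutation differ by changing the starting entries of the cycles and reordering the cycles. Two notations with the same ordered list of lengths differ by applying an element of $\Symn$ to all entries.

\section{Homology of the loop orbifold}

The following is the homological form of the realization theorem of \cite{LUX2}. It needs only path lifting.

\begin{lemma}\label{cover}
For a finite group $G$ and a $G$-space $Y$,
$$H_*(\LL(Y\times_GEG))\cong\Big(\bigoplus_{g\in G}H_*(\PP_gY)\Big)_G.$$
\end{lemma}

\begin{proof}
Put $B=Y\times_GEG$, and pull back the principal $G$-covering $Y\times EG\to B$ along the evaluation $\LL B\to B$ at $0$. A point of the pull-back is a loop together with a lift of its starting point. By unique path lifting, this $G$-covering of $\LL B$ is $\bigsqcup_g\PP_gY\times\PP_gEG$. The singular chains of $\LL B$ are the coinvariants of those of the covering, and taking coinvariants is exact over $\real$. Finally, $\PP_gEG$ is weakly contractible, since it fibres over $EG$ with fibres homotopy equivalent to $\Omega EG$. So the equivariant projection to $\bigsqcup_g\PP_gY$ is a homology isomorphism.
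\end{proof}

Let $V=\bigoplus_{j>0}H_*(\LL X)\,t^j$, where $at^j$ has degree $|a|$ and \emph{weight} $j$. Let $S(V)$ be the free graded commutative algebra on $V$, that is, the tensor algebra modulo the relations $vv'=(-1)^{|v||v'|}v'v$. Write $S(V)_n$ for its part of total weight $n$.

\begin{proposition}\label{free}
For every space $X$ there is a degree preserving isomorphism $H_*(Z_n)\cong S(V)_n$.
\end{proposition}

\begin{proof}
A point of $\PP_\tau X^n$ consists of paths $\gamma_1,\dots,\gamma_n$ in $X$ with $\gamma_k(1)=\gamma_{\tau(k)}(0)$. Let $w$ be a notation for $\tau$, with lengths $j_1,\dots,j_r$. Concatenating the paths at uniform speed along each cycle, in the order written in $w$, is a homeomorphism $\PP_\tau X^n\cong(\LL X)^r$. By the K\"unneth theorem it gives an isomorphism
$$H_*(\LL X)^{\otimes r}\longrightarrow H_*(\PP_\tau X^n),\qquad a_1\otimes\dots\otimes a_r\longmapsto\langle w;a_1,\dots,a_r\rangle.$$
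For homogeneous $a_i$ these symbols obey three rules.
\begin{enumerate}
\item[(a)] Changing the starting entry of a cycle leaves the symbol unchanged, since it rotates one loop and rotations of $\LL X$ are homotopic to the identity.
\item[(b)] Exchanging two adjacent cycles, together with their classes $a_i$ and $a_{i+1}$, multiplies the symbol by $(-1)^{|a_i||a_{i+1}|}$, since it exchanges two factors of $(\LL X)^r$.
\item[(c)] For $g\in\Symn$ we have $\langle w;a_1,\dots,a_r\rangle g=\langle g^{-1}w;a_1,\dots,a_r\rangle$, since renumbering the paths and the notation together produces the same loops.
\end{enumerate}
We claim that
$$\langle w;a_1,\dots,a_r\rangle\ \longleftrightarrow\ (a_1t^{j_1})\cdots(a_rt^{j_r})$$
defines linear maps in both directions between $C=\big(\bigoplus_\tau H_*(\PP_\tau X^n)\big)_{\Symn}$ and $S(V)_n$.

From left to right, choose a notation $w$ for each $\tau$. By (a) and (b) the resulting map on $H_*(\PP_\tau X^n)$ does not depend on the choice, and by (c) the sum of these maps descends to $C$.

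From right to left, send a word of weight $n$ in the tensor algebra to the symbol formed with any $w$ of lengths $j_1,\dots,j_r$. By (c) its class in $C$ does not depend on $w$, and by (b) this map descends to $S(V)_n$.

The two maps are inverse to each other on spanning sets, and $C\cong H_*(Z_n)$ by Lemma \ref{cover}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A homogeneous basis of $V$ has $b^i(\LL X)$ elements of degree $i$ in each weight $j>0$. The monomials in these elements with no odd element repeated form a basis of $S(V)$. Count them by weight and degree. Each generator contributes the factor $(1-q^jy^i)^{-1}$ if $i$ is even, and $1+q^jy^i$ if $i$ is odd.
\end{proof}

\begin{rem}
Sorting the monomials by the number $n_j$ of factors of weight $j$ and dualizing gives, under the hypothesis of Theorem \ref{main}, the decomposition
$$H^*(Z_n)\cong\bigoplus_{\sum jn_j=n}\ \bigotimes_jH^*((\LL X)^{n_j})^{\mathfrak S_{n_j}}$$
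of \cite{LUX}. For us it is a consequence and not a step of the proof.
\end{rem}

\section{The loop product and constant loops}

This section recalls definitions from \cite{LUX,LUX2}. Let $M$ be a closed oriented smooth manifold of even dimension $d$, and put $Y=M^n$. Powers of $M$ carry the product orientation, which does not depend on the order of the factors. This orients every \emph{partial diagonal}, by which we mean a subset of a power of $M$ defined by equating some coordinates. A partial diagonal is a retract of the ambient power, so its inclusion is injective in homology.

We write $\PD(\xi)=\xi\cap[Z]$ for Poincar\'e duality on a manifold $Z$. Cap products follow the sign conventions of \cite[Ch.~VII]{Dold}. In particular $(\xi\eta)\cap z=\xi\cap(\eta\cap z)$, and $\PD(\alpha)\otimes\PD(\beta)=\PD(\alpha\otimes\beta)$ for even dimensional manifolds.

Let $u\in H^d(M^2,M^2\setminus\Delta)$ be the Thom class of the diagonal, and let $\bar u$ be its image in $H^d(M^2)$. We will use the standard identities \cite[\S11]{MS}
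\begin{equation}\label{diag}
\bar u\cap[M^2]=[\Delta],\qquad \bar u|_\Delta=e(TM).
\end{equation}

Suppose that $K\subset Q$ is closed and that $N$ is an open neighbourhood for which $K\to N$ is a homotopy equivalence. A class $v\in H^m(Q,Q\setminus K)$ defines the map
$$v\cap_K\colon H_p(Q)\to H_p(Q,Q\setminus K)\cong H_p(N,N\setminus K)\xrightarrow{v\cap}H_{p-m}(N)\cong H_{p-m}(K).$$
It is natural for maps $h\colon Q'\to Q$ with $h^{-1}(K)=K'$ and $h(N')\subset N$. Followed by $H_*(K)\to H_*(Q)$, it becomes the ordinary cap product with the image of $v$ in $H^m(Q)$.

Take $Q=\PP_\tau Y\times\PP_\sigma Y$ and the fibration $\epsilon\colon Q\to Y\times Y=(M^2)^n$ given by $\epsilon(\gamma,\delta)=(\gamma(1),\delta(0))$. Let $K$ and $N$ be the preimages of the diagonal of $Y$ and of a tubular neighbourhood of it, and let $c\colon K\to\PP_{\tau\sigma}Y$ be concatenation. With $U=\epsilon^*(u^{\otimes n})$, the Thom--Pontryagin construction of the \emph{loop product} reads
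$$p\cdot p'=c_*\big(U\cap_K(p\otimes p')\big)\in H_*(\PP_{\tau\sigma}Y).$$

Let $i\colon Y^\tau\to\PP_\tau Y$ be the inclusion of constant paths, let $\ev$ be evaluation at $0$, and let $f=\ev\circ i\colon Y^\tau\to Y$. As $Y^\tau$ is a partial diagonal, $f_*$ is injective, and hence so is $i_*$. For $a\in H_*(Y^\tau)$ and $b\in H_*(Y^\sigma)$, the class $a\bullet b\in H_*(Y^{\tau\sigma})$ is defined by
\begin{equation}\label{bullet}
f_*(a\bullet b)=\ev_*(i_*a\cdot i_*b).
\end{equation}
That the right hand side lies in the image of $f_*$ will come out of Proposition \ref{const}.

\section{Comparison with the virtual intersection product}

Fix $\tau,\sigma\in\Symn$ and put $A=Y^\tau\times Y^\sigma$ and $W=Y^\tau\cap Y^\sigma$. Let $j\colon W\to A$ be the diagonal map and $\iota\colon W\to Y^{\tau\sigma}$ the inclusion. The \emph{excess bundle} $E$ over $W$ is defined and oriented by the exact sequence
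$$0\to TW\to TA|_W\xrightarrow{(\xi,\xi')\mapsto\xi-\xi'}TY|_W\to E\to0.$$
The \emph{virtual intersection product} of $\alpha\in H^*(Y^\tau)$ and $\beta\in H^*(Y^\sigma)$ is
$$\alpha\times\beta=\iota_!\big(\alpha|_W\,\beta|_W\,e(E)\big),\qquad\text{where }\iota_!=\PD^{-1}\iota_*\PD.$$

Write the points of $A$ as $(x,x')$. Let $D_k\in H^d(A)$ be the pull-back of $\bar u$ under $(x,x')\mapsto(x_k,x'_k)$, and put $D=D_1\cdots D_n$.

\begin{lemma}\label{steps}
In $H_*(A)$ we have $D\cap[A]=j_*(e(E)\cap[W])$.
\end{lemma}

\begin{proof}
Let $A_k\subset A$ be cut out by $x_1=x'_1,\dots,x_k=x'_k$. Each $A_k$ is a power of $M$, with $A_0=A$ and $A_n=j(W)$. On $A_{k-1}$, the coordinates $x_k$ and $x'_k$ are projections onto two factors. If these factors are different, then $D_k\cap[A_{k-1}]=[A_k]$ by the first identity in \eqref{diag}. If they are the same, call $k$ \emph{redundant}. In that case $A_k=A_{k-1}$, and $D_k$ restricts to $x_k^*e(TM)$ by the second identity. Therefore, with $R$ the set of redundant indices,
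$$D\cap[A]=j_*\Big(\prod_{k\in R}x_k^*e(TM)\cap[W]\Big).$$

Now $TY|_W=\bigoplus_kx_k^*TM$. The equations with $k\notin R$ already cut out $W$, and each of them removes one factor $M$. So the composite $TA|_W\to\bigoplus_{k\notin R}x_k^*TM$ has kernel $TW$, and it is onto by a dimension count. It follows that $\bigoplus_{k\in R}x_k^*TM$ is a complement to the image of $TA|_W$, and so it is isomorphic to $E$. The orientations agree: on fibres, the isomorphisms involved are direct sums of maps $L\otimes\mathrm{id}_{T_mM}$ with $L$ a real matrix, and $(\det L)^d>0$. Hence $e(E)=\prod_{k\in R}x_k^*e(TM)$.
\end{proof}

\begin{proposition}\label{const}
If $a=\PD(\alpha)\in H_*(Y^\tau)$ and $b=\PD(\beta)\in H_*(Y^\sigma)$, then
$$i_*a\cdot i_*b=i_*\PD(\alpha\times\beta).$$
\end{proposition}

\begin{proof}
The map $h=(i,i)\colon A\to Q$ satisfies $h^{-1}(K)=j(W)$, and it sends a small tubular neighbourhood of $j(W)$ into $N$. Put $z=h^*U\cap_W(a\otimes b)\in H_*(W)$. Constant paths concatenate to constant paths, so naturality gives $i_*a\cdot i_*b=i_*\iota_*z$.

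The image of $h^*U$ in $H^*(A)$ is $D$, which has even degree. By Lemma \ref{steps},
\begin{equation}\label{z}
j_*z=D\cap(a\otimes b)=(\alpha\otimes\beta)\cap(D\cap[A])=j_*\PD\big(\alpha|_W\,\beta|_W\,e(E)\big).
\end{equation}
Since $j(W)$ is a partial diagonal, we may cancel $j_*$. Thus $\iota_*z=\PD(\alpha\times\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Applying $\ev_*$ to Proposition \ref{const} shows that \eqref{bullet} has the solution
$$a\bullet b=\PD(\alpha\times\beta),$$
which is unique because $f_*$ is injective. The proposition then says that the injection $i_*$ takes $\bullet$ to the loop product.

For associativity, push the first equality of \eqref{z} forward to $Y\times Y$. Since $a\bullet b=\iota_*z$, we get
$$\mathrm{diag}_*f_*(a\bullet b)=\bar u^{\otimes n}\cap(f_*a\otimes f_*b).$$
This says that $f_*(a\bullet b)$ is the ordinary intersection product of $f_*a$ and $f_*b$ in $Y$. That product is associative with unit $[Y]$, and $f_*$ is injective on each summand. So $\bullet$ is an associative unital product on $\bigoplus_\tau H_*(Y^\tau)$, and $\times$ is one on $\bigoplus_\tau H^*(Y^\tau)$.

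Finally, $\Symn$ preserves all the orientations and permutes the excess bundles, so $\PD$, $i_*$ and the products are equivariant. Passing to invariants completes the proof.
\end{proof}

\end{document}
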